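\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb,natbib}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{quest}{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{bibl}{Bibliographical remark}
\newtheorem*{conv}{Convention}

\newcommand{\ID}{\mathrm{I}\Delta_0}
\newcommand{\BS}{\mathrm{B}\Sigma_1}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\SSy}{\mathrm{SSy}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\NC}{\mathrm{H}}
\newcommand{\Tab}{\mathrm{Tab}}
\newcommand{\Dig}{\mathrm{Dig}}
\newcommand{\size}{\mathrm{size}}
\newcommand{\rst}{{\restriction}}
\newcommand{\eps}{\mathrel{\varepsilon}}

\title[Restricted completions of bounded arithmetic]
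      {Complete extensions of bounded arithmetic with axioms of restricted complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Enayat, {\L}e{\l}yk, and Visser leave open whether $\ID$ has a
completion that is axiomatised by $\Sigma_n$ sentences for some fixed
$n$. We show that it has, unless the polynomial hierarchy collapses.
In fact, there is then a model of $\ID + \BS$ in which the arithmetical
hierarchy collapses. Without any hypothesis, we prove that $\ID + \BS$
has such a completion iff there is a model of $\ID$, satisfying a weak
growth axiom, in which the bounded formulae cannot all be reduced to a
fixed quantifier depth. We also prove that no such completion contains
$\BS$ and all the axioms $\Omega_j$, and that the arithmetical
hierarchy is strict in every model of that theory.
\end{abstract}

\maketitle

\section{Introduction}
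Recent work on incompleteness has considered theories whose axioms may
form an arbitrarily complicated set, as long as each single axiom is
simple \citep{EV,ELV}. Call a theory \emph{restricted} if, for some $n$,
it can be axiomatised by $\Sigma_n$ sentences. The basic result is due
to \citet[Theorem B]{EV}, who credit an abstract form of it to
Je\v{r}\'abek:

\begin{thm}\label{thm:EV}
No consistent, restricted extension of $\ID + \exp$ is complete.
\end{thm}

\citet[Question 1.2]{ELV} ask which weaker theories have restricted
completions. Their strongest result is that open induction with full
collection has one. They single out $\ID$ as a case that seems to be
beyond current methods; see also \citet[Remark 5]{EV}. Indeed, a
positive answer for $\ID$ implies that this theory neither proves the
MRDP theorem nor has a satisfaction predicate for bounded formulae, and
these are long-standing problems \citep[see][]{AKP}.

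In this paper we answer the question for $\ID$ under a standard
hypothesis of complexity theory. If the polynomial hierarchy does not
collapse, then $\ID$ has a restricted completion, which moreover
contains $\Sigma_1$-collection and all true $\Pi_1$ sentences
(Corollary~\ref{cor:PH}). Every formula is equivalent in this completion
to a $\Sigma_k$ formula, for a fixed $k$.

We also prove three results that need no hypothesis. In a language with
one extra predicate, such a completion exists
(Corollary~\ref{cor:oracle}). In the presence of $\Sigma_1$-collection,
the axiom $\exp$ in Theorem~\ref{thm:EV} can be weakened to the set of
axioms $\Omega_1, \Omega_2, \dots$ (Corollary~\ref{cor:omega}). Finally,
Theorem~\ref{thm:equivalence} gives a condition on bounded formulae that
is necessary and sufficient for $\Sigma_1$-collection to have a
restricted completion.

The constructions of \citet{ELV} replace unbounded quantifiers by
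quantifiers over a bounded copy of the model. A model of $\ID$ has no
$\Delta_0$-definable copy of this kind, since the ordering of the copy
would have a largest element. We proceed in two steps instead. First, we
choose an initial segment of a given model so that the position of the
cut codes an enumeration of the segment itself. Its definable sets are
then arithmetical in a set $Z \subseteq \omega$ that we are largely free
to choose. Second, we use the Posner--Robinson theorem to arrange that
the iterated jumps of $Z$ are computable from $Z$ together with
$\Delta_0$-definable sets. The negative results come from a version of
Yablo's paradox, which takes over the role of the unavailable
satisfaction predicate.

\section{Notation and conventions}
The language of arithmetic is $\{0,1,+,\times,\leq\}$. A formula is
$\Sigma_n$ if it consists of $n$ alternating, possibly empty, blocks of
quantifiers, the first existential, followed by a $\Delta_0$ formula.
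The class $\Pi_n$ is defined dually. The theory $\BS$ is $\ID$ plus
$\Sigma_1$-collection. Completions are always consistent. Models are
written $\M,\N,\K$, with domains $M,N,K$, and $\mathbb{N}$ is the
standard model, with domain $\omega$. The arithmetical hierarchy
\emph{collapses} in $\M$ if there is a $k$ such that every formula is
equivalent in $\M$ to a $\Sigma_k$ formula. Parameters are allowed only
where they are mentioned.

We need a second measure of complexity, which also counts bounded
quantifiers. A formula is \emph{relational} if its atoms have the forms
$x=y$, $x\leq y$, $x=0$, $x=1$, $x+y=z$, and $x\times y=z$. The formulae
of \emph{depth} $0$ are the Boolean combinations of such atoms. Those of
depth $n+1$ are the Boolean combinations of formulae
$\exists \bar x\,\theta$, where $\theta$ has depth $n$ and $\bar x$ may
be empty. A formula of depth $n$ has a prenex form with $n+1$ blocks,
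the first existential. For $B \in N$, let $\N\rst B$ be the relational
structure induced by $\N$ on $[0,B]$.

Let $\log x = \lfloor \log_2 x\rfloor$, with $\log 0 = 0$, and let
$\log^{(r)}$ and $\exp^{(r)}$ be the $r$-fold iterates of $\log x$ and
$2^x$. Put $\omega_0(x) = x^2$ and
$\omega_{j+1}(x) = 2^{\omega_j(\log x)}$, so that
\begin{equation}\label{eq:omega}
\begin{split}
 \omega_j(\exp^{(j+1)}(t)) &= \exp^{(j+1)}(2t),\\
 \omega_j(\exp^{(j+2)}(t)) &= \exp^{(j+2)}(t+1).
\end{split}
\end{equation}
The axiom $\Omega_j$ says that $\omega_j$ is total; thus
$\ID \vdash \Omega_0$. For $r \geq 1$, the axiom $\Lambda_r$ says that
$x^{\log^{(r)}x}$ exists for all $x$. Over $\ID$, the axioms $\Lambda_1$
and $\Omega_1$ are equivalent, and $\Lambda_r$ implies $\Lambda_{r+1}$.

We use the following properties of $\ID$ without comment; see
\citet{HP} and \citet{Kaye}. There is a polynomial pairing function
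$\langle x,y\rangle$, and exponentiation has a $\Delta_0$ graph. The
relation $x \eps y$, saying that bit $x$ of $y$ is $1$, is $\Delta_0$
and extensional, and it implies $x \leq \log y$. If $2^c$ exists, then
every subset of $[0,c)$ that is $\Delta_0$ with parameters is coded, via
$\eps$, by a number below $2^c$. A \emph{cut} is a non-empty initial
segment with no largest element. In a model of $\ID$, a proper cut
closed under multiplication is a $\Delta_0$-elementary substructure and
satisfies $\BS$. The standard system $\SSy(\M)$ consists of the sets
$\{i \in \omega : \M \models i \eps y\}$ with $y \in M$.

For subsets of $\omega$, we write $\leq_T$ for Turing reducibility,
$\oplus$ for the join, $X'$ for the jump, and $X^{(n)}$ for the $n$th
jump.

\section{Preliminary principles}\label{sec:principles}
The first three subsections supply the tools for building restricted
completions. The last two supply the tools for ruling them out.

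\subsection{Depth and flatness}
For depth, the analogue of Theorem~\ref{thm:EV} needs no exponentiation.

\begin{fact}[{\citealp[Theorem A]{EV}}]\label{fact:EV}
No consistent extension of $\ID$ that is axiomatised by sentences of a
fixed depth is complete.
\end{fact}

\begin{definition}
A model $\M$ is \emph{flat} if there is an $n$ such that every
$\Delta_0$ formula is equivalent in $\M$ to a formula of depth $n$.
\end{definition}

Flatness depends only on $\Th(\M)$. Every model of the MRDP theorem is
flat, and so is every model with a definable satisfaction predicate for
the standard $\Delta_0$ formulae.

The following device is used several times. Let $\phi$ be built up by
$\lnot$, $\land$, and $\exists$, and suppose that a formula
$\theta_\psi$ is given for each subformula $\psi$ of $\phi$. The
\emph{compositional clauses} are the equivalences
$\theta_\psi \leftrightarrow \psi$ for atomic $\psi$, together with
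\[
 \theta_{\lnot\psi} \leftrightarrow \lnot\theta_\psi, \qquad
 \theta_{\psi\land\psi'} \leftrightarrow \theta_\psi\land\theta_{\psi'},
 \qquad
 \theta_{\exists y\psi} \leftrightarrow \exists y\,\theta_\psi,
\]
universally closed in all variables except those standing for
parameters. Their conjunction logically implies
$\phi \leftrightarrow \theta_\phi$.

\begin{lem}\label{lem:basic}
Let $\M \models \ID$.
\begin{enumerate}
\item If, for some $k$, every formula is equivalent in $\M$ to a
$\Sigma_k$ formula with parameters, then the arithmetical hierarchy
collapses in $\M$.
\item If the arithmetical hierarchy collapses in $\M$, then $\Th(\M)$ is
restricted.
\item If $\Th(\M)$ is restricted, then $\M$ is not flat.
\end{enumerate}
\end{lem}

\begin{proof}
For 1., given $\phi$, choose $\Sigma_k$ equivalents $\theta_\psi$ of its
subformulae, with parameters $\bar p$. Let $\chi(\bar p)$ be the
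conjunction of the compositional clauses. It is true in $\M$ and
equivalent to a $\Pi_{k+2}$ formula. Hence $\phi$ is equivalent to
$\exists \bar p\,(\chi \land \theta_\phi)$, which is $\Sigma_{k+3}$.

For 2., do the same without parameters. A true sentence $\phi$ then
follows from the true sentences $\chi$ and $\theta_\phi$.

For 3., suppose that $\M$ is flat and that $\Th(\M)$ has $\Sigma_k$
axioms. All subformulae of all these axioms have equivalents of one
fixed depth. As in 2., the axioms follow from true sentences of a fixed
depth. This contradicts Fact~\ref{fact:EV}.
\end{proof}

The next observation is proved by unnesting terms.

\begin{fact}\label{fact:relativise}
For each $\Delta_0$ formula $\delta(\bar x)$ there are a relational
formula $\phi(\bar x)$ and a polynomial $t(\bar x) \geq \max\bar x$ such
that, whenever $\N \models \ID$ and $t(\bar x) \leq B$ in $\N$, we have
$\N \models \delta(\bar x)$ iff $\N\rst B \models \phi(\bar x)$.
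\end{fact}

\begin{definition}
Let $a \leq B$ in $\N$. Then $a$ is \emph{hard below} $B$ if for each
$n$ there is a $\Delta_0$ formula $\delta(x)$ such that
$\{x \leq a : \N \models \delta(x)\}$ is not definable in $\N\rst B$ by
a formula of depth $n$ with parameters.
\end{definition}

\begin{lem}\label{lem:local}
If $\M \models \ID$ is not flat, then there are a countable, recursively
saturated $\N \equiv \M$ and a non-standard $a \in N$ that is hard below
every $B \geq a$.
\end{lem}

\begin{proof}
We may assume that $\M$ is $\aleph_1$-saturated. We claim that for each
$n$ there are a $\Delta_0$ formula $\delta_n(x)$ and an $a_n \in M$ such
that $\{x \leq a_n : \delta_n(x)\}$ is not definable in $\M$ at depth
$n$ with parameters.

Suppose not. By pairing, there is then an $n$ such that the restriction
of any $\Delta_0$ relation to any interval $[0,B]$ is definable at depth
$n$ with parameters. Let $\delta(\bar x)$ be $\Delta_0$, and take $\phi$
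and $t$ from Fact~\ref{fact:relativise}. For each subformula $\psi$ of
$\phi$, the relation $\M\rst B \models \psi(\bar z)$ is $\Delta_0$ in
$B$ and $\bar z$. By saturation, finitely many formulae of depth $n$
suffice to define it for all values of $B$, with parameters depending on
$B$. A case distinction on further parameters combines these into one
formula $\theta_\psi(\bar z,\bar p)$ of depth $n$. Let $\chi(B,\bar p)$
be the conjunction of the compositional clauses, with the quantifiers
outside the formulae $\theta_\psi$ restricted to $[0,B]$. Then
$\delta(\bar x)$ is equivalent to
\[
 \exists B\,\exists\bar p\,
 (B = t(\bar x) \land \chi(B,\bar p) \land \theta_\phi(\bar x,\bar p)),
\]
which can be written at depth $n+3$. So $\M$ is flat, a contradiction.

Choose $a$ above all the $a_n$. Then $\{x \leq a : \delta_n(x)\}$ is not
definable at depth $n$ with parameters, and in particular $a$ is
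non-standard. This property is part of the theory of $(\M,a)$, so it
holds in a countable, recursively saturated model $(\N,a)$ of that
theory. Finally, a definition of depth $n$ in $\N\rst B$ gives one in
$\N$, with $B$ as an extra parameter.
\end{proof}

\subsection{Recursion theory}
We now turn hardness into a statement about Turing degrees.

\begin{conv}
Let $\delta_0(x),\delta_1(x),\dots$ list the $\Delta_0$ formulae in one
variable. Given $a \leq B$ in $\N$ and a surjection
$g:\omega\to[0,B]$, put
\[
 P_l = \{x \leq a : \N \models \delta_l(x)\}, \qquad
 D_m = \{\langle l,i\rangle : l \leq m \text{ and } g(i) \in P_l\}.
\]
The \emph{diagram} $Y \subseteq \omega$ of $g$ is the join of the
preimages under $g$ of the atomic relations of $\N\rst B$, including
equality.
\end{conv}

\begin{lem}\label{lem:generic}
Let $\N \models \ID$ be countable and recursively saturated, and let $a$
be hard below $B$. There is a surjection $g:\omega\to[0,B]$ such that no
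single $Y^{(n)}$ computes every $D_m$.
\end{lem}

\begin{proof}
A \emph{condition} is a finite sequence of elements of $[0,B]$. Write
$p \equiv_n q$ if $p$ and $q$ have the same length and satisfy the same
formulae of depth $n$ in $\N\rst B$. This structure is recursively
saturated. Hence, if $p \equiv_{n+1} q$ and $p'$ extends $p$, then some
extension $q'$ of $q$ has $p' \equiv_n q'$.

Consider arithmetical sentences with extra predicates for the components
of $Y$, built up by $\lnot$, $\lor$, and $\exists$. Define forcing as
follows. A condition $p$ forces an arithmetical atom if that atom is
true. It forces an atom $R(\bar\imath)$ of the diagram if
$p(\bar\imath)$ is defined and satisfies $R$. It forces a disjunction if
it forces a disjunct, and an existential sentence if it forces a
numerical instance. It forces $\lnot\phi$ if no extension of $p$ forces
$\phi$. The \emph{rank} of a formula is its nesting depth of negations.
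By induction on sentences and the previous paragraph, conditions
$p \equiv_n q$ force the same sentences of rank at most $n$.

Fix $n$, and choose $P = P_l$ not definable in $\N\rst B$ at depth $n+1$
with parameters. Let $\phi(x)$ have rank at most $n$, and let $p$ be a
condition, of length $i$. There are $u \in P$ and $v \notin P$ with
$pu \equiv_{n+1} pv$. Indeed, the recursive type expressing this is
finitely satisfiable, since otherwise $P$ would be a Boolean combination
of finitely many sets definable at depth $n+1$ from $p$. If $pu$ does
not force $\lnot\phi(i)$, then neither does $pv$, and so some extension
of $pv$ forces $\phi(i)$. In either case, $p$ has an extension $q$ such
that
\[
 q(i) \in P \text{ and } q \Vdash \lnot\phi(i), \qquad\text{or}\qquad
 q(i) \notin P \text{ and } q \Vdash \phi(i).
\]

Build $g$ as the union of a chain of conditions which takes such a step
for every $n$ and $\phi$, decides every sentence, and lists every
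element of $[0,B]$. As usual, a sentence is true of $Y$ iff some initial
segment of $g$ forces it. So for each $n$, some $g^{-1}(P_l)$ is not
definable from $Y$ by a formula of rank at most $n$. The sets recursive
in any fixed jump of $Y$ are all defined by numerical instances of one
formula, and the lemma follows.
\end{proof}

\begin{bibl}
Generic enumerations are used to analyse definability by \citet{AKMS}
and \citet{Chisholm}. Recursive saturation allows us to work with
finitary formulae where they have infinitary ones.
\end{bibl}

\begin{fact}\label{fact:jump}
Let $A, C, D \subseteq \omega$.
\begin{enumerate}
\item \citep{Friedberg} If $A' \leq_T C$, then there is a
$V \geq_T A$ such that $V' \equiv_T V \oplus A' \equiv_T C$.
\item \citep{PR} If $D \not\leq_T A$, then there is a $V \geq_T A$ such
that $V' \equiv_T V \oplus D \equiv_T A' \oplus D$.
\end{enumerate}
\end{fact}

In the next lemma, it is essential that $m_i$ does not depend on $n$.

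\begin{lem}\label{lem:jumps}
Let $D_0 \leq_T D_1 \leq_T \cdots$ be arithmetical in $Y$, and suppose
that no single $Y^{(n)}$ computes every $D_m$. There are numbers
$m_0 \leq m_1 \leq \cdots$ and sets $X_n \geq_T Y$ such that
\[
 X_n^{(i)} \leq_T X_n \oplus D_{m_i} \qquad\text{for all } i \leq n.
\]
\end{lem}

\begin{proof}
We define $X_n$ and $m_n$ by recursion, keeping $X_n$ arithmetical in
$Y$. Let $X_0 = Y$ and $m_0 = 0$. Given $X = X_n$, choose
$m = m_{n+1} \geq m_n$ with $D_m \not\leq_T X^{(n)}$. By
Fact~\ref{fact:jump}.2, there is a $V_n \geq_T X^{(n)}$ with
\[
 V_n' \equiv_T V_n \oplus D_m \equiv_T X^{(n+1)} \oplus D_m.
\]
For $i = n-1,\dots,0$ in turn, use Fact~\ref{fact:jump}.1 to find
$V_i \geq_T X^{(i)}$ with
$V_i' \equiv_T V_i \oplus X^{(i+1)} \equiv_T V_{i+1}$. Put
$X_{n+1} = V_0$. This set computes $X$, and it is arithmetical in $Y$
because $V_n$ is. By induction on $i \leq n$,
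\[
 V_0^{(i)} \equiv_T V_i \equiv_T V_0 \oplus X^{(i)}
 \leq_T V_0 \oplus D_{m_i}.
\]
Finally,
$V_0^{(n+1)} \equiv_T V_n \oplus D_m
\leq_T V_0 \oplus D_{m_n} \oplus D_m \equiv_T V_0 \oplus D_m$.
\end{proof}

\subsection{Coding in cuts}

\begin{definition}
A \emph{scale} in $\N \models \ID$ is a strictly increasing function
$F:[0,b]\to N$, where $b$ is non-standard and $b \leq F(0)$, such that:
\begin{enumerate}
\item the graph of $F$ is $\Delta_0$ with the parameters $b$ and $F(0)$;
\item $F(t+1) \geq F(t)^2$ for all $t<b$;
\item $\log^{(r)}F(b) \leq b$ for some $r \in \omega$.
\end{enumerate}
For a cut $I \subseteq [0,b]$, let $\N_I$ be the substructure of $\N$
consisting of those $x$ with $x \leq F(t)$ for some $t \in I$.
\end{definition}

Each $\N_I$ is a proper cut closed under multiplication, and so a model
of $\BS$. The next lemma shows that $\N_I$ can be made to define an
enumeration of itself, along with any prescribed subset of $\omega$.

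\begin{lem}\label{lem:coding}
Let $F:[0,b]\to N$ be a scale, let $B = F(b)$, and let
$g:\omega\to[0,B]$ be a surjection with diagram $Y$. To each
$X \subseteq \omega$ we can assign a cut $I \subseteq [0,b]$ so that the
following hold, where $Z = Y \oplus X$.
\begin{enumerate}
\item For each formula $\phi$, the preimage under $g$ of the relation
defined by $\phi$ in $\N_I$ is arithmetical in $Z$, by a definition that
does not depend on $X$.
\item The sets $\omega$, $Z$, and $G = \{(i,x) : g(i) = x \in N_I\}$ are
definable in $\N_I$, by formulae and parameters that do not depend on
$X$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $r$ with $\log^{(r)}B \leq b$, and put $c = \log^{(r+2)}B$ and
$d = c+2$. Since $c$ is non-standard, $2d^d \leq 2^{2^c} \leq b$. For
$i,n \in \omega$, define digits in base $d$ and their partial sums by
\[
 s_{2i} = \min(g(i),c+1), \qquad s_{2i+1} = 1 + Z(i), \qquad
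 t_n = \sum_{i<n} s_i\, d^{\,d-1-i},
\]
where $Z$ is identified with its characteristic function. Let $I$ be the
set of all $t$ such that $t \leq t_n$ for some $n$. The digits with odd
index are non-zero, so $I$ is a cut. It lies below $d^d$.

To prove 1., note that every standard power of $F(d^d)$ is below $B$. By
Fact~\ref{fact:relativise}, the $\Delta_0$ relations on $[0,F(d^d)]$
therefore have preimages arithmetical in $Y$. This applies to the graph
of $F$ on $[0,d^d]$. Call $i$ an \emph{index} of $g(i)$. From $Y$ we can
find indices of sums, products, minima, and exact quotients by
searching. Given fixed indices of $0$, $1$, $c$, and $d^{\,d-1}$, one
procedure with oracle $Z$ thus computes an index of $t_n$ from $n$. Now
$g(i) \in N_I$ iff $g(i) \leq g(i') = F(t_n)$ for some $i'$ and $n$.
So $g^{-1}(N_I)$ is arithmetical in $Z$, uniformly in $X$. To obtain 1.,
write $\phi$ in relational form, read its atoms from $Y$, and restrict
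its variables to $g^{-1}(N_I)$.

To prove 2., first note that $I$ is definable in $\N_I$, as the set of
$t \leq b$ for which $F(t)$ exists. Let $\Dig(i,s)$ be the formula
\[
 i<d \land \exists u\,\bigl(u\,d^{\,d-1-i} \in I \land
 (u+1)\,d^{\,d-1-i} \notin I \land s = u \bmod d\bigr).
\]
If $i$ is standard, then $t_{i+1} \in I$ and every $t_n$ is below
$t_{i+1} + d^{\,d-1-i}$. So $u$ must be $t_{i+1}/d^{\,d-1-i}$, and
$\Dig(i,s)$ holds exactly for $s = s_i$. If $i<d$ is non-standard, then
$t_n + d^{\,d-1-i} \leq t_{n+2}$ for all $n$, and no $u$ qualifies.
Hence $\Dig$ defines $\{(i,s_i) : i \in \omega\}$. This gives
definitions of $\omega$ and $Z$, and so of every relation arithmetical
in $Z$. By 1., we obtain uniform definitions of
\[
 U = g^{-1}(N_I) \qquad\text{and}\qquad
 E = \{(i',i) \in U^2 : g(i') \eps g(i)\}.
\]

Let $G_0(i,x)$ be $\Dig(2i,x) \land x \leq c$. Let $G_{q+1}(i,x)$ be the
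conjunction of $i \in U$ with
\begin{gather*}
 \forall y\,\bigl(y \eps x \rightarrow
   \exists i'\,(E(i',i) \land G_q(i',y))\bigr),\\
 \forall i'\,\bigl(E(i',i) \rightarrow
   \exists y\,(y \eps x \land G_q(i',y))\bigr).
\end{gather*}
We claim that $G_q \subseteq G$, and that $G_q$ contains every
$(i,x) \in G$ with $\log^{(q)}x \leq c$. This is clear for $q=0$.
Assume it for $q$. If $G_{q+1}(i,x)$, then $x$ and $g(i)$ have the same
$\eps$-members, since $g$ is onto; so $x = g(i)$. Conversely, let
$(i,x) \in G$ with $\log^{(q+1)}x \leq c$. Every $y \eps x$ has
$\log^{(q)}y \leq c$, so $G_q(i',y)$ holds for every index $i'$ of $y$.
Hence $G_{q+1}(i,x)$. This proves the claim, and by the choice of $c$ we
get $G_{r+2} = G$.
\end{proof}

\subsection{Gauges and Yablo's paradox}
Item 3.\ in the definition of a scale says that a fixed number of
exponentials leads from $b$ to beyond $\N_I$. We now study the opposite
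situation.

\begin{definition}
Let $\M \models \BS$ and $n \geq 1$. An \emph{$n$-gauge} in $\M$ is a
non-decreasing function $\rho:M\to[0,b]$ with no largest value, whose
graph is $\Delta_0$ with parameters, and for which $\exp^{(n+4)}(b)$
exists.
\end{definition}

Given an $n$-gauge, define sets $W_m \subseteq H_m$ for $m \leq n$. Let
$H_0 = \{0,1\}$ and $W_0 = \{1\}$. Let $H_{m+1}$ consist of the codes of
subsets of $[0,b] \times H_m$, where the pair $(l,u)$ corresponds to bit
$u(b+1)+l$, and let
\[
 W_{m+1} = \{h \in H_{m+1} :
 \exists y\,\exists u\,((\rho(y),u) \in h \land u \notin W_m)\}.
\]
Write $H = H_n$ and $W = W_n$. The set $W$ is $\Sigma_n$ with
parameters, and $0$ belongs to no $W_m$. The union of a coded family of
elements of $H$ is in $W$ iff some member of the family is in $W$.

\begin{conv}
The element $b$ is non-standard, and by induction $H_m$ is an initial
interval with $2(b+1)|H_m| \leq \exp^{(m)}(5b)$. So subsets of
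$[0,b]\times H\times H$ have codes well below $\exp^{(n+4)}(b)$. We
count this number and $b$ among the parameters of the gauge. Quantifiers
over coded functions from $H$, $[0,b]$, or $[0,b] \times H$ into $H$ are
then bounded, and every such function that is $\Delta_0$ with parameters
is coded.
\end{conv}

The next lemma reduces every $\Sigma_n$ subset of $H$ to $W$, however
many bounded quantifiers its definition contains.

\begin{lem}\label{lem:table}
Fix a $\Delta_0$ formula for the graph of $\rho$. For each $\Sigma_n$
formula $\psi(x)$, possibly with parameters, there is a $\Pi_1$ formula
$\Tab_\psi(f)$ such that, in every model of $\BS$ in which $\rho$ is an
$n$-gauge:
\begin{enumerate}
\item some coded function $f:H\to H$ satisfies $\Tab_\psi(f)$;
\item for every such $f$ and every $x \in H$, we have $\psi(x)$ iff
$f(x) \in W$.
\end{enumerate}
\end{lem}

\begin{proof}
Collection is used in the following form. If $\theta(u,w)$ is $\Delta_0$
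and remains true when $w$ is decreased, then
\begin{equation}\label{eq:collection}
 \forall w\,\exists u \leq c\;\theta(u,w) \rightarrow
 \exists u \leq c\,\forall w\;\theta(u,w).
\end{equation}

By pairing, we may assume that $\psi$ is $\psi_n$, where $\psi_0$ is
$\Delta_0$ and $\psi_{m+1}(\bar z)$ is
$\exists y\,\lnot\psi_m(\bar z,y)$. Define $\tau^w_m(\bar z) \in H_m$ by
letting $\tau_0^w(\bar z)$ be the truth value of $\psi_0(\bar z)$, and
\[
 \tau^w_{m+1}(\bar z) =
 \{(\rho(y),\tau^w_m(\bar z,y)) : \rho(y) < \rho(w)\}.
\]
Since $\rho(y)<\rho(w)$ implies $y<w$, these sets are coded, and the
functions $\tau_m$ have $\Delta_0$ graphs. Define truncation on each
$H_m$ by $h|i = h$ on $H_0$, and
\[
 h|i = \{(l,u|i) : (l,u) \in h \text{ and } l<i\}
\]
on $H_{m+1}$. By induction on $m$, we have $(h|i')|i = h|i$ for
$i \leq i'$, and $\tau^{w'}_m(\bar z)|\rho(w) = \tau^w_m(\bar z)$ for
$w \leq w'$. Hence the $\Delta_0$ condition
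\begin{equation}\label{eq:represent}
 h|\rho(w) = \tau^w_m(\bar z)
\end{equation}
remains true when $w$ is decreased, and it is satisfied by
$h = \tau^w_m(\bar z)$. Say that $h \in H_m$ \emph{represents} $\bar z$
if \eqref{eq:represent} holds for all $w$. Let $\Tab_\psi(f)$ say that
$f(x)$ represents $x$ for all $x \in H$. For each $w$, the function
$x \mapsto \tau_n^w(x)$ on $H$ is coded, so 1.\ follows from
\eqref{eq:collection}.

For 2., we show by induction on $m$ that if $h \in H_m$ represents
$\bar z$, then $h \in W_m$ iff $\psi_m(\bar z)$. The case $m=0$ is
immediate. Let $h \in H_{m+1}$ represent $\bar z$.

Suppose that $\lnot\psi_m(\bar z,y)$. For each $w$ with
$\rho(w)>\rho(y)$, there is a $u \in H_m$ such that $(\rho(y),u) \in h$
and $u|\rho(w) = \tau^w_m(\bar z,y)$. Such $w$ are cofinal, so by
\eqref{eq:collection} a single $u$ works for all $w$. It represents
$(\bar z,y)$, whence $u \notin W_m$ and $h \in W_{m+1}$.

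Conversely, suppose that $(l,u) \in h$, where $l$ is a value of $\rho$
and $u \notin W_m$. For each $w$ with $\rho(w)>l$, there is a $y$ such
that $\rho(y) = l$ and $u|\rho(w) = \tau^w_m(\bar z,y)$. The set
$\rho^{-1}(l)$ is bounded, so by \eqref{eq:collection} a single $y$
works for all $w$. Then $u$ represents $(\bar z,y)$, whence
$\lnot\psi_m(\bar z,y)$.
\end{proof}

\begin{lem}\label{lem:yablo}
Given an $n$-gauge, there is no coded function $\nu:H\to H$ such that,
for all $x \in H$, we have $\nu(x) \in W$ iff $x \notin W$.
\end{lem}

\begin{proof}
Suppose that $\nu$ is such a function. Let $I$ be the downward closure
of the range of $\rho$. It is a cut, and $b \notin I$. For $i \leq b$,
let $q_i = \{(l,0) : i \leq l \leq b\} \in H$; then $q_i \in W$ iff
$i \in I$. By $\Delta_0$-induction, there is a coded sequence
$(h_i)_{i \leq b}$ with
\[
 h_i = \nu\Bigl(q_i \cup \bigcup_{l<i} h_l\Bigr).
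\]
Thus $h_i \in W$ iff $i \notin I$ and $h_l \notin W$ for all $l<i$.

Suppose that $h_i \in W$. Then $i \notin I$, so $i>0$ and
$i-1 \notin I$. Moreover, no $h_l$ with $l<i$ is in $W$. But then
$h_{i-1}$ meets the condition for being in $W$, a contradiction. So no
$h_i$ is in $W$. It follows that $h_b \in W$, again a contradiction.
\end{proof}

\begin{bibl}
The objects $\tau^w_m(\bar z)$ are variants of the back-and-forth types
of Fra\"iss\'e and Hintikka. The sequence in Lemma~\ref{lem:yablo} is
the paradox of \citet{Yablo}, run along the complement of a cut; compare
the descending hierarchies of truth predicates of \citet{Visser}.
\end{bibl}

\subsection{Model theory of arithmetic}
A \emph{Scott set} is a non-empty family $\X$ of subsets of $\omega$
which is closed under join and Turing reducibility, and in which every
infinite binary tree has a path. A model $\K$ is \emph{$\X$-saturated}
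if the type of each tuple from $K$ belongs to $\X$, and $\K$ realises
every finitely satisfiable set $\Phi(\bar x,\bar c)$ with $\bar c$ from
$K$ and $\Phi(\bar x,\bar y) \in \X$.

\begin{fact}\label{fact:scott}
Let $\T$ be a completion of $\ID$.
\begin{enumerate}
\item If $\X$ is a countable Scott set containing $\T$, then $\T$ has a
countable $\X$-saturated model, and its standard system is $\X$.
\item Some countable Scott set containing $\T$ is closed under the jump,
and some countable Scott set containing $\T$ is not.
\end{enumerate}
\end{fact}

The first item goes back to Wilmers; see \citet[Chapter 15]{Kaye}. For
the second, take the sets arithmetical in $\T$, and a Scott set all of
whose members are low over $\T$ \citep{JS}.

\begin{lem}\label{lem:ec}
Let $\T$ be a completion of $\ID$ axiomatised by $\Sigma_k$ sentences,
and let $\K \models \T$ be countable and $\X$-saturated. Then $\K$ has a
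$\Sigma_k$-elementary extension $\M \models \T$ with $\SSy(\M) = \X$ and
the following property. Whenever $\sigma$ is $\Sigma_{k+1}$ and
$\M \models \lnot\sigma(\bar c)$, there is a $\Sigma_{k+1}$ formula
$\psi$ such that $\M \models \psi(\bar c)$ and
$\T \vdash \forall\bar x\,(\psi \rightarrow \lnot\sigma)$.
\end{lem}

\begin{proof}
Let $\sigma$ be $\Sigma_{k+1}$, and suppose that a tuple $\bar c$
satisfies no such $\psi$ in $\K$. The $\Sigma_{k+1}$ type of $\bar c$,
together with $\sigma$, belongs to $\X$. It is finitely satisfiable in
$\K$, since $\T$ is complete. Let $\bar c'$ realise it. For any
$u \in K$, the $\Sigma_{k+1}$ type of $(\bar c,u)$ is in $\X$ and
finitely satisfiable over $\bar c'$, and hence realised over $\bar c'$.
Continuing in this way, we extend $\bar c \mapsto \bar c'$ to an
embedding of $\K$ into itself that preserves $\Sigma_{k+1}$ formulae.
So $\K$ has a $\Sigma_k$-elementary extension, isomorphic to $\K$, in
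which $\sigma(\bar c)$ holds.

Iterate this step to get a $\Sigma_k$-elementary $\omega$-chain of
copies of $\K$ in which each pair $(\sigma,\bar c)$ is considered at
some stage. Let $\M$ be the union. It is a $\Sigma_k$-elementary
extension of every member of the chain. Therefore it satisfies $\T$, has
standard system $\X$, and inherits the $\Sigma_{k+1}$ formulae true at
any stage. If $\M \models \lnot\sigma(\bar c)$, then a suitable $\psi$
held at the stage where $(\sigma,\bar c)$ was considered, and it still
holds in $\M$.
\end{proof}

\section{Applications}\label{sec:applications}
We begin with a general construction of models in which the arithmetical
hierarchy collapses. By Lemma~\ref{lem:basic}, their theories are
restricted.

\begin{thm}\label{thm:collapse}
Let $\N \models \ID$ be countable and recursively saturated, and let
$F:[0,b]\to N$ be a scale such that $F(0)$ is hard below $F(b)$. There
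are cuts $I_n \subseteq [0,b]$, for $n \in \omega$, such that the
arithmetical hierarchy collapses in every non-principal ultraproduct of
the models $\N_{I_n}$.
\end{thm}

\begin{proof}
Put $a = F(0)$ and $B = F(b)$, and take $g$, $Y$, and $D_m$ from
Lemma~\ref{lem:generic}. Every standard power of $a$ is below $B$, so by
Fact~\ref{fact:relativise} each $D_m$ is arithmetical in $Y$. Take $X_n$
and $m_i$ from Lemma~\ref{lem:jumps}. Let $I_n$ be the cut assigned to
$X_n$ by Lemma~\ref{lem:coding}. Write $\M_n = \N_{I_n}$ and
$Z_n = Y \oplus X_n$, and note that $Z_n \equiv_T X_n$.

In every $\M_n$, the same formulae define $\omega$, $Z_n$, and $G$.
Since $[0,a] \subseteq M_n$ and $\Delta_0$ formulae are absolute,
membership of $z$ in $D_m$ is defined in every $\M_n$ by
\[
 \exists l\,\exists i\,\exists x\,\Bigl(z = \langle l,i\rangle \land
 G(i,x) \land x \leq a \land
 \bigvee_{l' \leq m}(l = l' \land \delta_{l'}(x))\Bigr).
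\]
Let $\psi_m(x,e,\bar p)$ say that $e \in \omega$ and that, for some $i$
with $G(i,x)$, the $e$th oracle machine accepts $i$ with oracle
$Z_n \oplus D_m$. Here acceptance is expressed by a fixed arithmetical
formula relativised to $\omega$, the oracle is given by the definitions
above, and $\bar p$ lists their parameters. The formula $\psi_m$ does
not depend on $n$. It depends on $m$ only through the displayed
disjunction, which is $\Delta_0$. Hence there is a single $k$ such that
every $\psi_m$ is logically equivalent to a $\Sigma_k$ formula.

Let $\phi(x)$ be any formula. By Lemma~\ref{lem:coding}.1, there is an
$i$ such that, for every $n$, the preimage under $g$ of the set defined
by $\phi$ in $\M_n$ is recursive in $Z_n^{(i)}$. For $n \geq i$, it is
therefore recursive in $Z_n \oplus D_{m_i}$, and so
\[
 \M_n \models \exists e\,\exists\bar p\,\forall x\,
 (\phi(x) \leftrightarrow \psi_{m_i}(x,e,\bar p)).
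\]
By {\L}o\'s's theorem, this sentence holds in the ultraproduct. Formulae
with several free variables are handled by pairing, and
Lemma~\ref{lem:basic}.1 removes the parameters.
\end{proof}

The connection between truth definitions for bounded formulae and the
collapse of complexity hierarchies goes back to \citet{PD}. To apply
Theorem~\ref{thm:collapse}, we need lower bounds that hold for all
levels at one input length, and we obtain them from the following
hypothesis.

\begin{definition}
A \emph{$\Sigma_n$-circuit} is a Boolean circuit whose auxiliary inputs
are quantified in $n$ alternating, possibly empty, blocks, the first
existential. Let $\F_j$ be the class of functions eventually dominated
by an iterate of $\omega_j$. The hypothesis $\NC_j$ says that, for each
$n \geq 1$, some language in $\Pi^p_n$ has no family of
$\Sigma_n$-circuits whose size, as a function of the input length, is in
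$\F_j$.
\end{definition}

Each $\F_j$ contains the polynomials and is closed under sums, products,
and composition. The classes $\F_0$ and $\F_1$ give polynomial and
quasipolynomial size, respectively.

\begin{thm}\label{thm:complexity}
If $\NC_j$ holds, then the arithmetical hierarchy collapses in some
model of $\BS + \Omega_j$ that satisfies all true $\Pi_1$ sentences.
\end{thm}

\begin{proof}
For each $i \geq 1$, fix a $\Delta_0$-definable set $C_i$ that is
$\Pi_i^p$-complete under polynomial-time many-one reductions. Such a set
is obtained from any complete set by padding $x$ to
$\langle x,2^{|x|^c}\rangle$, where $|x|$ is the length of $x$ and $c$
is large enough for the padding to bound all quantified strings and
codes of computations \citep[cf.][]{Wrathall}. Let $\size_i(\ell)$ be
the least size of a $\Sigma_i$-circuit that decides $C_i$ on the numbers
below $2^\ell$. Put $\ell_\alpha = \exp^{(j+1)}(\alpha)$.

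The proof has two parts. We first show that for each $n \geq 1$ and
$f \in \F_j$, there are infinitely many $\alpha$ such that
\begin{equation}\label{eq:simultaneous}
 \size_i(\ell_\alpha) > f(\ell_\alpha)
 \qquad\text{for all } i \text{ with } 1 \leq i \leq n.
\end{equation}
Suppose not. We may assume that $f$ is non-decreasing. Let
$L \in \Pi^p_n$. For each $i$ with $1 \leq i \leq n$, split the
definition of $L$ into its first $n-i$ quantifier blocks and a remaining
predicate $R_i$. If $n-i$ is even, then $R_i$ reduces to $C_i$; if $n-i$
is odd, then its complement does. Let $p(\lambda) \geq \lambda$ be a
polynomial bounding the lengths of the outputs of all these reductions,
for inputs to $L$ of length $\lambda$.

Given a large $\lambda$, take the least $\alpha$ with
$\ell_\alpha \geq p(\lambda)$. By \eqref{eq:omega},
$\ell_\alpha \leq \omega_j(\ell_{\alpha-1}) \leq \omega_j(p(\lambda))$.
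By assumption, $\size_i(\ell_\alpha) \leq f(\ell_\alpha)$ for some
$i \leq n$. Compose the corresponding circuit with the reduction, negate
it if $n-i$ is odd, and substitute the result for $R_i$. If $i=n$, this
gives a $\Sigma_n$-circuit for $L$ at length $\lambda$. If $i<n$, then
the first block of the substituted circuit is of the same kind as the
block before it. The two merge, leaving $n-1$ blocks, and again we have
a $\Sigma_n$-circuit. The sizes of these circuits are bounded by a
function in $\F_j$. As $L$ was arbitrary, this contradicts $\NC_j$.

For the second part, put $a_\alpha = 2^{\ell_\alpha}$ and
$B_\alpha = \exp^{(j+2)}(2\alpha) = 2^{\omega_j(\ell_\alpha)}$. A fixed
formula $\theta$ of depth $n$, evaluated in $\mathbb{N}\rst B_\alpha$
with any parameters, is computed by a $\Sigma_{n+1}$-circuit of size
polynomial in $\omega_j(\ell_\alpha)$. Consider the type which says that
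$\alpha$ is non-standard and that, for each $n$, no formula of depth $n$
defines $C_{n+1} \cap [0,a_\alpha]$ in the structure on $[0,B_\alpha]$,
with any parameters. By \eqref{eq:simultaneous}, this type is finitely
satisfiable in $\mathbb{N}$. Let $\alpha$ realise it in a countable,
recursively saturated $\N \equiv \mathbb{N}$. Then $a_\alpha$ is hard
below $B_\alpha$.

Let $F(t) = \exp^{(j+2)}(\alpha+t)$ for $t \leq \alpha$. This is a scale
from $a_\alpha$ to $B_\alpha$, since
$\log^{(j+3)}B_\alpha \leq \alpha$. Every $\N_I$ satisfies $\BS$ and the
true $\Pi_1$ sentences, and by \eqref{eq:omega} it satisfies $\Omega_j$.
So do all ultraproducts of such models, and Theorem~\ref{thm:collapse}
completes the proof.
\end{proof}

By a theorem of \citet{Yap}, if
$\Pi^p_n \subseteq \Sigma^p_n/\mathrm{poly}$ for some $n \geq 1$, then
the polynomial hierarchy collapses. So $\NC_0$ holds unless that
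hierarchy collapses, and we have the promised answer for $\ID$.

\begin{cor}\label{cor:PH}
If the polynomial hierarchy does not collapse, then $\ID$ has a
restricted completion that contains $\BS$ and all true $\Pi_1$
sentences.
\end{cor}

In the next corollary, $R$ is a new unary predicate, allowed in the
formula classes and in the induction and collection schemes.

\begin{cor}\label{cor:oracle}
The theory $\BS(R)$ has a completion axiomatised by $\Sigma_k(R)$
sentences, for some $k$.
\end{cor}

\begin{proof}
Interpret $R$ in $\mathbb{N}$ as an oracle relative to which the
polynomial hierarchy does not collapse \citep{Yao,Hastad}. Yap's theorem
relativises, so $\NC_0$ holds for $\Pi_n^{p,R}$ and circuits with
$R$-gates. Add $R(x)$ to the relational atoms, so that $g^{-1}(R)$
becomes part of the diagram $Y$. The proofs of
Lemmata~\ref{lem:basic}.1--2, \ref{lem:generic}, and \ref{lem:coding},
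and of Theorems~\ref{thm:collapse} and \ref{thm:complexity}, then apply
without further change.
\end{proof}

We turn to incompleteness. The proof of Theorem~\ref{thm:EV} uses a
partial truth predicate to refer to the axioms of the theory. The proof
below does without one: it makes $\omega$ definable and then varies the
standard system. The first of these steps is modelled on the
definability of $\omega$ in existentially closed models of arithmetic
\citep[see][]{HW}.

\begin{thm}\label{thm:gauge}
Let $\T$ be the theory of a model of $\BS$ that has an $n$-gauge for
every $n \geq 1$. Then $\T$ is not restricted.
\end{thm}

\begin{proof}
Suppose that $\T$ is axiomatised by $\Sigma_k$ sentences, where
$k \geq 2$, and put $n = k+1$. Fix a $\Delta_0$ formula that defines an
$n$-gauge in the given model. The statement that the parameters $\bar p$
make it define an $n$-gauge is $\Pi_2$, and such parameters exist in
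every model of $\T$. Write $W(x,\bar p)$ for the $\Sigma_n$ definition
of $W$. Let $\psi_0,\psi_1,\dots$ be a list, recursive in $\T$, of all
$\Sigma_n$ formulae $\psi(x,\bar v)$ such that
\[
 \T \vdash \forall x\,\forall\bar v\,
 (\psi(x,\bar v) \rightarrow \lnot W(x,\bar v)).
\]

Let $\X$ be any countable Scott set containing $\T$, let $\K \models \T$
be countable and $\X$-saturated, and choose parameters $\bar p$ for the
gauge in $\K$. By Lemma~\ref{lem:table}.1 and $\X$-saturation, $\K$
contains a coded sequence $f = (f_l)_{l \leq b}$ of functions from $H$
to $H$ such that $\Tab_{\psi_l}(f_l)$ holds for every standard $l$. Let
$\M$ be the extension of $\K$ given by Lemma~\ref{lem:ec}. Since
$k \geq 2$, the parameters $\bar p$ still give an $n$-gauge in $\M$, and
the formulae $\Tab_{\psi_l}(f_l)$ still hold. As $\M \models \BS$,
Lemma~\ref{lem:table}.2 yields
\begin{equation}\label{eq:tables}
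 \M \models \forall x \in H\,
 (\psi_l(x,\bar p) \leftrightarrow f_l(x) \in W)
 \qquad\text{for all } l \in \omega.
\end{equation}

In $\M$, define
\[
 J = \{c \leq b : \forall l \leq c\;\forall x \in H\,
 (f_l(x) \in W \rightarrow x \notin W)\}.
\]
By \eqref{eq:tables}, $\omega \subseteq J$. Suppose that $c \in J$ is
non-standard, and let $\nu$ be the coded function
$\nu(x) = \bigcup_{l \leq c} f_l(x)$. If $\nu(x) \in W$, then
$x \notin W$, because $c \in J$. If $x \in H \setminus W$, then by the
choice of $\M$ some $\psi_l(x,\bar p)$ holds, so $f_l(x) \in W$ and
$\nu(x) \in W$. This contradicts Lemma~\ref{lem:yablo}. Hence
$J = \omega$.

The formula defining $J$ from $f$ and $\bar p$ does not depend on $\X$.
Intersect all its instances that contain $0$ and are closed under
successor. This gives a formula without parameters, again independent of
$\X$, that defines $\omega$ in $\M$. Using it, write down a sentence
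$\gamma$ saying that the jump of every coded subset of $\omega$ is
coded. Then $\M \models \gamma$ iff $\X$ is closed under the jump. By
Fact~\ref{fact:scott}.2, both $\gamma$ and $\lnot\gamma$ are consistent
with $\T$. This contradicts the completeness of $\T$.
\end{proof}

\begin{cor}\label{cor:omega}
Let $\M \models \BS$, and suppose that $\M$ satisfies all of the axioms
$\Omega_j$, or none of the axioms $\Lambda_r$. Then $\Th(\M)$ is not
restricted. Moreover, for each $n \geq 1$, some $\Sigma_n$ formula is
not equivalent in $\M$ to any $\Pi_n$ formula, even with parameters.
\end{cor}

\begin{proof}
If $\M \models \exp$, the first assertion is Theorem~\ref{thm:EV}.
Otherwise, we find an $n$-gauge for each $n$. Put $q = n+4$.

Suppose that all $\Omega_j$ hold. Choose $x$ such that $2^x$ does not
exist, and let $\rho = \log^{(q+1)}$ and $b = \log^{(q)}x$. Since
$\log y < x$ for all $y$, the values of $\rho$ are at most $b$. By
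$\Omega_{q-1}$ and \eqref{eq:omega}, there is no largest value.

Suppose instead that $\Lambda_q$ fails at $x$. Let $b = \log^{(q)}x$,
and let $\rho(y)$ be the largest $t$ with $x^t \leq y+1$. The values of
$\rho$ are below $b$. There is no largest value, since we can multiply
by $x$.

In both cases $x$ is non-standard, so $\exp^{(q)}(b) \leq x$ and $\rho$
is an $n$-gauge. Theorem~\ref{thm:gauge} now gives the first assertion.
If the second failed for some $n$, then the relations that are
$\Sigma_n$ with parameters would be closed under complement, and would
include all definable relations. By Lemma~\ref{lem:basic}, $\Th(\M)$
would then be restricted.
\end{proof}

For $\BS$, the positive and negative results meet. The next theorem uses
no unproved hypothesis.

\begin{thm}\label{thm:equivalence}
The following are equivalent:
\begin{enumerate}
\item $\BS$ has a restricted completion;
\item for some $r$, the theory $\ID + \Lambda_r$ has a model that is not
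flat;
\item the arithmetical hierarchy collapses in some model of $\BS$.
\end{enumerate}
\end{thm}

\begin{proof}
1.\ $\Rightarrow$ 2. A model of the completion satisfies some
$\Lambda_r$ by Corollary~\ref{cor:omega}, and it is not flat by
Lemma~\ref{lem:basic}.3.

2.\ $\Rightarrow$ 3. Take $\N \models \ID + \Lambda_r$ and $a$ from
Lemma~\ref{lem:local}. Let $b = \log^{(r+1)}a$, and let $F(t) = a^{2^t}$
for $t \leq b$. These values exist, since $2^b \leq \log^{(r)}a$. From
$F(b) \leq a^{\log a}$ we get $\log^{(2)}F(b) \leq \log a$, and so
$\log^{(r+2)}F(b) \leq b$. Thus $F$ is a scale, and
Theorem~\ref{thm:collapse} applies.

3.\ $\Rightarrow$ 1. This is Lemma~\ref{lem:basic}.2.
\end{proof}

\citet[Section 1]{ELV} compare the property of having no restricted
completion with three others: proving MRDP, having a $\Delta_0$
satisfaction predicate, and having no recursive non-standard model. They
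leave open whether the first property can be separated from these three.

\begin{cor}\label{cor:separation}
If the polynomial hierarchy does not collapse, then:
\begin{enumerate}
\item some restricted completion of $\BS$ has no recursive non-standard
model;
\item some completion of $\BS$ is not restricted, although it neither
proves MRDP nor has a $\Delta_0$ satisfaction predicate.
\end{enumerate}
\end{cor}

\begin{proof}
Item 1.\ follows from Corollary~\ref{cor:PH}, since $\ID$ has no
recursive non-standard model \citep{McAloon}. For 2., take $\N$ and $F$
from the proof of Theorem~\ref{thm:complexity}, with $j=0$. The standard
powers of $F(0)$ are cofinal in $\N_\omega$, so this model satisfies no
$\Lambda_r$. By Corollary~\ref{cor:omega}, its theory is not restricted.
Now take $g$ from Lemma~\ref{lem:generic}. The set $g^{-1}(N_\omega)$ is
r.e.\ in $Y$. If $\N_\omega$ were flat, then one jump $Y^{(n)}$ would
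compute every $D_m$. So $\N_\omega$ is not flat, and 2.\ follows.
\end{proof}

Every model built above satisfies collection, and collection is also
used in Lemma~\ref{lem:table}. This leaves the following problem.

\begin{quest}
Does Theorem~\ref{thm:equivalence} remain true when $\BS$ is replaced by
$\ID$?
\end{quest}

\section{Discussion}
The results of Section~\ref{sec:applications} exhibit two obstacles to
the theory of a model of $\BS$ being restricted:
\begin{enumerate}
\item the model is flat;
\item the model has an $n$-gauge for every $n$.
\end{enumerate}
The first is the one behind Theorem~\ref{thm:EV}. The second concerns
growth rates, and it occurs at both ends of the subexponential range:
when all $\Omega_j$ hold, and when all $\Lambda_r$ fail. Unless the
polynomial hierarchy collapses, it is not a special case of the first,
by the proof of Corollary~\ref{cor:separation}. If all the hypotheses
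$\NC_j$ hold, then Theorem~\ref{thm:complexity} shows that no finite set
of the axioms $\Omega_j$ suffices in Corollary~\ref{cor:omega}.

Our answer for $\ID$ in the unexpanded language is conditional, and we
have not removed the condition. By Lemma~\ref{lem:basic}.3, any
unconditional construction of a restricted completion would produce a
model of $\ID$ that is not flat, and would in particular show that $\ID$
does not prove MRDP. Theorem~\ref{thm:equivalence} shows that little
more is needed: any such model that satisfies $\Omega_1$, or merely one
of the axioms $\Lambda_r$, yields a restricted completion.

\end{document}
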